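\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Gm}{\mathbb{G}_{m,R}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\AL}{\mathrm{AL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\spr}{\mathrm{Sp}_{red}}
\newcommand{\BSp}{\mathrm{BSp}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\s}{\mathcal}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}{Question}[section]

\begin{document}
\title[Local monodromy, one variable at a time]
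{Local Monodromy of Constructible Sheaves, One Variable at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nori and Patel bounded the local monodromy of $Rf_*\s{G}$ and $Rf_!\s{G}$ by
roots of the local monodromy of $\s{G}$, for any morphism $f$ of complex
varieties and any constructible sheaf $\s{G}$. We give a short proof of their
theorem, including its scheme theoretic form over a ring of coefficients. The
only geometric computation concerns a family of punctured lines over a circle.
Resolution of singularities and nearby cycles are not used. The proof also shows
that one order of root serves for all loops, over a base of any dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the monodromy of a direct image of a constructible sheaf
around a small punctured disk in the base. Nori and Patel \cite{NP} proved that
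its eigenvalues are roots of eigenvalues which already occur around punctured
disks in the source. They do so by passing to normal crossings models and
computing nearby cycles.

In the following example the reason can be seen directly. Let $\s{L}$ be the
local system spanned by $z^{\alpha}(z-t)^{\beta}(z-1)^{\kappa}$ on the family of
punctured lines $\C\setminus\{0,t,1\}$, where $t$ runs over a small circle
$|t|=\eps$. The part $|z|>2\eps$ of the family is constant in the coordinate
$z$, and the part $|z|\le 2\eps$ is constant in the coordinate $w=z/t$. When $t$
goes once around the circle with $z$ (resp.\ $w$) fixed, a section of $\s{L}$ is
multiplied by $1$ (resp.\ $e^{2\pi i(\alpha+\beta)}$). Hence the monodromy on
the compactly supported cohomology of the fiber has no other eigenvalues.

\begin{question}
Does the general theorem follow from a computation of this kind?
\end{question}

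We show that it does. Puiseux series cut any family of punctured lines into such
constant pieces. This handles $Rf_!$, one variable at a time. The case of $Rf_*$
follows by a short induction with Verdier duality, without any further local
computation.

\subsection{Main Results}
We follow the terminology of \cite{NP}. Let $R$ be a commutative noetherian ring
of finite global dimension, and let $F^{an}=\C\{t\}[t^{-1}]$ be the field of
convergent Laurent series.

\begin{dfn}
Let $X$ be a complex variety and $\s{G}$ a constructible sheaf of $R$-modules on
$X$.
\begin{enumerate}
\item The set of ({\it analytic}) {\it loops} of $X$ is $\AL(X):=X(F^{an})$. For
a loop $\g$ and $n>0$, we write $\g^n$ for the loop $\g(t^n)$.
\item A loop $\g$ maps a small punctured disk to $X$, and $\s{G}$ pulls back to
a local system there (see Section \ref{sec:spectra}). Let $T$ be its monodromy,
and put
$$I(\g,\s{G}):=\{Q\in R[x] \mid Q(T)=0\}.$$
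For a bounded constructible complex we put
$I(\g,\s{G}):=\prod_q I(\g,\s{H}^q\s{G})$.
\item The {\it spectrum} $\Sp(\g,\s{G})\subset\A^1_R$ is the closed subscheme
with this ideal. Its underlying set is denoted by $\spr(\g,\s{G})$, and lies in
$\Gm=\Spec(R[x,x^{-1}])$. The {\it boundary spectrum} is
$$\BSp(\s{G}):=\bigcup_{\g\in\AL(X)}\spr(\g,\s{G}).$$
\end{enumerate}
\end{dfn}

For a point $\lambda$ of $\Gm$ and an integer $n\ne0$, let $\lambda^n$ be the
image of $\lambda$ under the $n$-th power map. For $\Lambda\subset\Gm$ we set
$\Lambda^{\frac1r}:=\{\lambda\mid\lambda^r\in\Lambda\}$ and
$\Lambda^{-1}:=\{\lambda^{-1}\mid\lambda\in\Lambda\}$. For a closed subscheme
$W\subset\A^1_R$, let $W^{[1/r]}$ be its scheme theoretic preimage under
$x\mapsto x^r$. A {\it sum} of closed subschemes is defined by the product of
their ideals. When $R=K$ is an algebraically closed field,
$\spr(\g,\s{G})\subset K^\times$ is the set of eigenvalues of the monodromy, and
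$\Lambda^+$ denotes the monoid generated by $\Lambda\subset K^\times$.

The next two statements are the main results of Nori and Patel. In both,
$f:X\to S$ is a morphism of complex varieties, and the inclusions hold
simultaneously for all $q$ and for $?\in\{*,!\}$.

\begin{thm}[{\cite[Theorem 1.1.3]{NP}}]\label{thm:field}
Let $\s{G}\in\D^b_c(X,K)$.
\begin{enumerate}
\item For each $\g\in\AL(S)$ there are $r>0$ and a finite set $M\subset\AL(X)$
with
$$\spr(\g,R^qf_?\s{G})\subset
\Big(\bigcup_{\g'\in M}\spr(\g',\s{G})\Big)^{\frac1r}.$$
\item If $\dim(S)=1$, then $\BSp(R^qf_?\s{G})\subset\BSp(\s{G})^{\frac1r}$ for
some $r>0$.
\item For any $S$, one has
$\BSp(R^qf_?\s{G})^+\subset(\BSp(\s{G})^+)^{\frac1r}$ for some $r>0$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 1.1.7]{NP}}]\label{thm:ring}
Let $\s{G}\in\D^b_c(X,R)$. For each $\g\in\AL(S)$ there is a finite set
$M\subset\AL(X)\times\mathbb{Z}_{>0}$ with
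$$\Sp(\g,R^qf_?\s{G})\subset\sum_{(\g',n)\in M}\Sp(\g',\s{G})^{[1/n]}.$$
\end{thm}

We obtain both from a single statement.

\begin{thm}\label{thm:main}
Let $f:X\to S$ be a morphism of complex varieties and $\s{G}\in\D^b_c(X,R)$.
There is an integer $r>0$ such that
$$\BSp(Rf_!\s{G})\cup\BSp(Rf_*\s{G})\subset\BSp(\s{G})^{\frac1r}.$$
\end{thm}

\begin{rmk}
This is stronger than Theorem \ref{thm:field}. The integer in (1) can be chosen
independently of $\g$, the hypothesis on $\dim(S)$ in (2) can be dropped, and in
(3) there is no need to pass to monoids.
\end{rmk}

\subsection{Applications}
The bounds of \cite[Section 5]{NP} for integral transforms and intermediate
extensions improve in the same way. We record this in Section \ref{sec:appl}.
The applications to abelian covers in \cite[Section 6]{NP} rest on a separate
variant of the main theorem \cite[Theorem 3.2.1]{NP}, which we do not discuss.

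\subsection{Historical/Related work}
For constant $\s{G}$ and $\dim(S)=1$, Theorem \ref{thm:field} is the classical
local monodromy theorem; see \cite{Landman,SGA7} and the survey \cite{Illusie}.
Kashiwara \cite{Kashiwara} introduced quasi-unipotent constructible sheaves,
whose boundary spectrum consists of roots of unity, and proved that proper
direct images preserve them. These sheaves are the subject of L\^e's report
\cite{LeB}.

The statements for arbitrary eigenvalues and for rings of coefficients are due
to Nori and Patel. Their proof uses embedded resolution, a case by case
computation of nearby cycles on a normal crossings model, a second local
computation for open immersions, and, for Theorem \ref{thm:field} (3), the
boundary monoids of compactifications of the strata of $S$. Here Proposition
\ref{prop:key} and the induction in Theorem \ref{thm:dual} replace all of these.

The ingredients of our proof have earlier sources. Cutting the complement of a
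plane curve germ along tubes around truncated Puiseux series is classical; see
\cite{ACampo,EN}. It underlies L\^e's carousel, with which he proved the
monodromy theorem for Milnor fibers by induction on the dimension and without
resolution \cite{Le}. Lemma \ref{lem:product} is a topological counterpart of
the lemma on central elements in \cite[Lemma 2.4.1]{NP}. Reducing $Rf_!$ to
relative curves is a standard d\'evissage in \'etale cohomology, and projections
of affine space adapted to a monic polynomial are used in this way by Nori
\cite{Nori}. In Section \ref{sec:star} we make the bad locus finite over a base
and recover a sheaf on it from a direct image; this device is Deligne's
\cite{Deligne}. Our contribution is to combine these ideas into a proof of
Theorem \ref{thm:main}. We make no claim of priority for the method in the
quasi-unipotent case.

\subsection{Contents}
Section \ref{sec:prelim} lists the facts that we quote, derives Theorems
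\ref{thm:field} and \ref{thm:ring} from Theorem \ref{thm:main}, and sets up the
categories used in the inductions. Theorem \ref{thm:main} is proved for $Rf_!$
in Section \ref{sec:shriek} and for $Rf_*$ in Section \ref{sec:star}. Section
\ref{sec:appl} contains the applications.

\medskip
\noindent{\bf Notation:} A variety is a reduced separated scheme of finite type
over $\C$, possibly reducible. Sheaves are taken in the classical topology. A
sheaf is constructible if it has finitely generated stalks and is locally
constant on the members of a finite partition into locally closed subvarieties.
We write $\D^b_c(X,R)$ for the derived category of bounded complexes with
constructible cohomology sheaves, and $K$ for an algebraically closed field.

\section{Preliminaries}\label{sec:prelim}

\subsection{Standard facts}
Apart from elementary sheaf theory and algebraic geometry, the proof uses the
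following. None of them concerns eigenvalues of monodromy.

\begin{enumerate}
\item[(S1)] The functors $f^*$, $Rf_*$ and $Rf_!$ of a morphism of varieties
preserve $\D^b_c$ (\cite[Section 2.1]{MS}).
\item[(S2)] For continuous maps of locally compact Hausdorff spaces, $Rf_!$ is
compatible with composition and with arbitrary base change. If $U$ is open in
the source with complement $Z$, there is an exact triangle
$$R(f|_U)_!(\s{G}|_U)\to Rf_!\s{G}\to R(f|_Z)_!(\s{G}|_Z)\to$$
(\cite[Section 2.6]{KS}).
\item[(S3)] Verdier duality $\DD$ preserves $\D^b_c$ and commutes with
restriction to open subsets. On $\D^b_c$ one has $\DD\DD\cong\mathrm{id}$ and
$Rf_*\DD\cong\DD Rf_!$. On a smooth variety of pure dimension $n$ one has
$\DD\s{G}=R\s{H}om(\s{G},R)[2n]$ (\cite[Corollary 4.2.2]{Sch},
\cite[Section 2.1]{MS}).
\item[(S4)] (Puiseux) An irreducible polynomial of degree $e$ over $F^{an}$
splits into linear factors after the substitution $t\mapsto t^e$
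(\cite[Section 8]{Forster}). Hence any polynomial of degree $d$ splits after
$t\mapsto t^{d!}$.
\end{enumerate}

\subsection{Remarks on spectra}\label{sec:spectra}
Suppose that $X$ is a finite union of locally closed subvarieties. A loop is a
point with values in a field, so it factors through one of them. A non-zero
element of $F^{an}$ has no zero or pole on a small punctured disk, so the loop
maps such a disk holomorphically into that subvariety. This is why a
constructible sheaf pulls back to a local system.

For an $R$-module $V$ with an automorphism $T$, let $\sigma(V,T)\subset\A^1_R$
be the zero set of the annihilator of $V$ in $R[x]$, where $x$ acts as $T$. If
$V'\to V\to V''$ is exact and equivariant, the product of the annihilators of
$V'$ and $V''$ kills $V$. Therefore
\begin{equation}\label{eq:exact}
\sigma(V,T)\subset\sigma(V',T')\cup\sigma(V'',T'').
\end{equation}
If $V$ is finitely generated, $\sigma(V,T)$ is its support, which lies in $\Gm$
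because $V/xV=0$. For $n\neq0$, the module $(V,T^n)$ is the direct image of
$(V,T)$ under the $n$-th power map of $\Gm$, a finite morphism. Therefore
\begin{equation}\label{eq:power}
\sigma(V,T^n)=\{\lambda^n\mid\lambda\in\sigma(V,T)\}.
\end{equation}
The monodromy along $\g^n$ is the $n$-th power of that along $\g$, so
$\BSp(\s{G})$ is closed under positive powers.

\begin{proof}[Theorem \ref{thm:main} implies Theorems \ref{thm:field} and
\ref{thm:ring}]
Let $r$ be as in Theorem \ref{thm:main}. Parts (2) and (3) of Theorem
\ref{thm:field} are immediate. Now fix $\g\in\AL(S)$ and put
$I:=I(\g,Rf_!\s{G})\,I(\g,Rf_*\s{G})$. Let $\lambda_1,\dots,\lambda_s$ be the
generic points of the zero set of $I$, and choose $\g_i\in\AL(X)$ with
$\lambda_i^r\in\spr(\g_i,\s{G})$. When $R=K$, these loops give Theorem
\ref{thm:field} (1).

In general, let $J_i$ be the ideal of $\Sp(\g_i,\s{G})^{[1/r]}$. The zero set of
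$J_1\cdots J_s$ contains each $\lambda_i$, and hence the zero set of $I$. As
$R[x]$ is noetherian, $J_1^e\cdots J_s^e\subset I$ for some $e>0$. This is the
inclusion of Theorem \ref{thm:ring}, with each pair $(\g_i,r)$ repeated $e$
times. To obtain distinct pairs, observe that $Q\in I(\g_i^k,\s{G})$ implies
$Q(x^k)\in I(\g_i,\s{G})$. So the ideal of $\Sp(\g_i^k,\s{G})^{[1/(kr)]}$ is
contained in $J_i$, and we may take
\[
M=\{(\g_i^k,kr)\mid 1\le i\le s,\ (i-1)e<k\le ie\}.\qedhere
\]
\end{proof}

\subsection{Complexes with bounded spectrum}
From now on $\Lambda\subset\Gm$ is a subset closed under positive powers. Then
so is $\Lambda^{-1}$.

\begin{dfn}
Let $\D_\Lambda(X)\subset\D^b_c(X,R)$ be the full subcategory of those $\s{G}$
for which $\BSp(\s{G})\subset\Lambda^{\frac1r}$ for some $r>0$.
\end{dfn}

Since $\Lambda^{\frac1r}\subset\Lambda^{\frac1{rr'}}$, any finite number of such
objects admit a common $r$. Taking $\Lambda=\BSp(\s{G})$, we see that Theorem
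\ref{thm:main} will follow once $Rf_!$ and $Rf_*$ are shown to preserve
$\D_\Lambda$.

\begin{lem}\label{lem:formal}
Let $\s{G}\in\D^b_c(X,R)$.
\begin{enumerate}
\item $\D_\Lambda(X)$ is a triangulated subcategory. It contains $\s{G}$ if and
only if it contains every $\s{H}^q\s{G}$.
\item Inverse images preserve $\D_\Lambda$.
\item If $X$ is a finite union of locally closed subvarieties $X_i$, and
$\s{G}|_{X_i}\in\D_\Lambda(X_i)$ for all $i$, then $\s{G}\in\D_\Lambda(X)$. In
particular, extension by zero preserves $\D_\Lambda$.
\item If $\pi:X\to S$ is finite and $\pi_*\s{G}\in\D_\Lambda(S)$, then
$\s{G}\in\D_\Lambda(X)$.
\item If $X$ is smooth and $\s{G}\in\D_\Lambda(X)$ has locally constant
cohomology sheaves, then $\DD\s{G}\in\D_{\Lambda^{-1}}(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the definition and \eqref{eq:exact}. Part (2) holds
because $I(\g,f^*\s{G})=I(f\circ\g,\s{G})$, and part (3) because each loop
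factors through some $X_i$.

In (4), the functor $\pi_*$ is exact, so we may take $\s{G}$ to be a sheaf. The
stalk of $\pi_*\s{G}$ at a point is the direct sum of the stalks of $\s{G}$ over
it. Hence $\pi^*\pi_*\s{G}\to\s{G}$ is surjective, and we apply (2) and
\eqref{eq:exact}.

In (5), by (1) and truncation we may take $\s{G}$ to be a local system. The
cohomology sheaves of $\DD\s{G}$ are then the local systems
$\s{E}xt^q(\s{G},R)$. If $\s{G}$ has stalk $V$ and monodromy $T$ along a loop,
they have stalk $\mathrm{Ext}^q_R(V,R)$, and the inverse of their monodromy is
the map induced by $T$. Every polynomial that kills $T$ kills this map. Now
apply \eqref{eq:power} with $n=-1$.
\end{proof}

\section{\texorpdfstring{Proof of Theorem \ref{thm:main}: the case of $Rf_!$}
{Proof of the main theorem: proper supports}}\label{sec:shriek}

We first treat the projection $S\times\A^1\to S$ and then reduce the general
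case to it.

\subsection{Key Proposition}
For a local system $\s{L}$ on an oriented circle, with stalk $V$ and monodromy
$T$, we write $\sigma(\s{L}):=\sigma(V,T)$.

\begin{lem}\label{lem:product}
Let $C$ be an oriented circle, $Y$ a connected manifold, possibly with boundary,
and $\s{L}$ a local system of $R$-modules on $C\times Y$. Let $p$ be the
projection to $C$. Then $R^qp_!\s{L}$ is a local system, and
$\sigma(R^qp_!\s{L})\subset\sigma(\s{L}|_{C\times\{y\}})$ for every $y\in Y$.
\end{lem}

\begin{proof}
Let $\s{L}_0$ be the restriction of $\s{L}$ to one fiber $Y$. Transport around
the circles $C\times\{y\}$ defines an automorphism $\tau$ of $\s{L}_0$. On the
cover $\mathbb{R}\times Y$, the sheaf $\s{L}$ becomes the pullback of $\s{L}_0$.
So, by base change, $R^qp_!\s{L}$ is the local system with stalk
$H^q_c(Y,\s{L}_0)$ and monodromy induced by $\tau$. Let $Q\in R[x]$. If the
endomorphism $Q(\tau)$ of $\s{L}_0$ vanishes at $y$, then it vanishes
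everywhere, since $Y$ is connected. It then acts as zero on $H^q_c(Y,\s{L}_0)$.
\end{proof}

\begin{prop}\label{prop:key}
Let $S$ be an affine variety, $p:S\times\A^1\to S$ the projection, and
$P\in\s{O}(S)[z]$ a monic polynomial of degree $d\ge1$. Let $\s{G}$ be a
constructible sheaf on $S\times\A^1$ which is locally constant on $\{P\ne0\}$.
Then
$$\BSp(Rp_!\s{G})\subset\BSp(\s{G})^{\frac1{d!}}.$$
\end{prop}

\begin{proof}
Let $\g\in\AL(S)$ and $\delta:=\g^{d!}$. By \eqref{eq:power}, it suffices to
show that $\spr(\delta,Rp_!\s{G})\subset\BSp(\s{G})$. By (S4), the polynomial
$P(\delta(t),z)$ splits over $F^{an}$. Let $a_1,\dots,a_n\in F^{an}$ be its
distinct roots. Note that each $c\in F^{an}$ gives a loop $(\delta,c)$ of
$S\times\A^1$.

\medskip\noindent{\bf Step 1: Nested disks.}
Write $a_i=\sum_k a_{ik}t^k$, and consider the truncations
$b_{ik}:=\sum_{l<k}a_{il}t^l$. Fix $m>0$ so large that all $b_{i,-m}$ are zero
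and $b_{1m},\dots,b_{nm}$ are distinct. Fix a real number $\rho$ larger than all
$|a_{ik}|$ with $|k|\le m$. For $|k|\le m$ and $t\ne0$, define the closed disk
$$D_{ik}(t):=\{b_{ik}(t)+t^kw \mid |w|\le\rho\}\subset\C.$$
In the coordinate $w$, the point $a_i(t)$ is $a_{ik}+O(t)$, and $D_{i,k+1}(t)$
is the disk $|w-a_{ik}|\le\rho|t|$. Moreover, if $b_{ik}\ne b_{jk}$, their
difference has order less than $k$, so its absolute value exceeds $2\rho|t|^k$
for small $t$. Hence there is an $\eps>0$ such that, for all $t$ in
$\Delta^*:=\{0<|t|\le\eps\}$:
\begin{enumerate}
\item[(a)] the interior of $D_{ik}(t)$ contains $a_i(t)$ and, if $k<m$, the disk
$D_{i,k+1}(t)$;
\item[(b)] the disks $D_{ik}(t)$ and $D_{jk}(t)$ are equal if $b_{ik}=b_{jk}$,
and disjoint otherwise.
\end{enumerate}
These two properties imply:
\begin{enumerate}
\item[(c)] no $a_j(t)$ lies on the boundary of a disk $D_{ik}(t)$, or outside
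the disk $D_{1,-m}(t)$.
\end{enumerate}
We take $\eps$ so small that, in addition, the pullbacks of the $R^qp_!\s{G}$
along $\delta$ and of $\s{G}$ along the $(\delta,a_i)$ are defined and locally
constant on $\Delta^*$. Let $\s{E}$ be the pullback of $\s{G}$ to
$\Delta^*\times\C$ under $\delta\times\mathrm{id}$. It is locally constant away
from the graphs of the $a_i$.

\medskip\noindent{\bf Step 2: A filtration.}
Let $C$ be the circle $|t|=\eps$, and write $p$ also for projections to $C$.
Call a locally closed subset $A\subset C\times\C$ {\it good} if, for every $q$,
the sheaf $R^qp_!(\s{E}|_A)$ is a local system and
$\sigma(R^qp_!(\s{E}|_A))\subset\BSp(\s{G})$. By base change, it suffices to
show that $C\times\C$ is good.

Local systems on $C$ are closed under kernels, cokernels and extensions. So (S2)
and \eqref{eq:exact} show that $A$ is good whenever a closed subset of $A$ and
its complement are good. Let $\Gamma\subset C\times\C$ be the union of the
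graphs of the $a_i$, and put
$$Z_k:=\{(t,z)\in C\times\C\mid z\in D_{ik}(t)\text{ for some }i\}.$$
By (a), we have a chain of closed subsets
$$C\times\C\supset Z_{-m}\supset Z_{-m+1}\supset\dots\supset Z_m\supset\Gamma.$$
It remains to check that $\Gamma$ and the successive differences are good.

\medskip\noindent{\bf Step 3: The pieces.}

(i) The set $\Gamma$ is a disjoint union of $n$ copies of $C$. The monodromy of
$\s{E}$ on the $i$-th copy is that of $\s{G}$ along $(\delta,a_i)$. So $\Gamma$
is good.

(ii) By (a), (b) and the choice of $m$, each fiber of $Z_m\setminus\Gamma$ is a
disjoint union of closed disks, each with one interior point removed. Such a
space is homeomorphic to $S^1\times(0,1]$. A local system on it has no compactly
supported cohomology: project to $S^1$, and use that $H^*_c((0,1],V)=0$ for
every module $V$. Thus $Rp_!(\s{E}|_{Z_m\setminus\Gamma})=0$.

(iii) Let $-m\le k<m$. By (a) and (b), the set $Z_k\setminus Z_{k+1}$ is a
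disjoint union of open and closed pieces, one for each distinct $b$ among
$b_{1k},\dots,b_{nk}$. The map $(t,w)\mapsto(t,b(t)+t^kw)$ identifies the piece
belonging to $b$ with $C\times Y$, where
$$Y=\{|w|\le\rho\}\setminus
\bigcup_{j\,:\,b_{jk}=b}\{|w-a_{jk}|\le\rho\eps\}.$$
The removed disks lie in $\{|w|<\rho\}$ and any two are equal or disjoint, so
$Y$ is connected. The sheaf $\s{E}$ is locally constant on this piece. The
circle $C\times\{\rho\}$ is the graph over $C$ of $c:=b+\rho t^k$. By (c), the
graph of $c$ avoids those of the $a_j$ over all of $\Delta^*$. So the monodromy
of $\s{E}$ on $C\times\{\rho\}$ is that of $\s{G}$ along the loop $(\delta,c)$.
By Lemma \ref{lem:product}, the piece is good.

(iv) The complement of $Z_{-m}$ is good by the argument of (iii), with $k=-m$,
$b=0$, $Y=\{|w|>\rho\}$ and $c=2\rho t^{-m}$.
\end{proof}

\subsection{Reductions}

\begin{thm}\label{thm:shriek}
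For every morphism $f:X\to S$, the functor $Rf_!$ maps $\D_\Lambda(X)$ to
$\D_\Lambda(S)$.
\end{thm}

\begin{proof}
Let $\s{G}\in\D_\Lambda(X)$.

\medskip\noindent{\bf Step 1:} Suppose that $f$ is the projection
$S\times\A^1\to S$. By Lemma \ref{lem:formal} (1) and truncation, we may take
$\s{G}$ to be a sheaf. By base change, Lemma \ref{lem:formal} (3) and noetherian
induction on $S$, it suffices to prove the claim over some non-empty open subset
of $S$. So let $S$ be affine and irreducible. Then $\s{G}$ is locally constant
on $\{P\ne0\}$ for some $P\in\s{O}(S)[z]$ of positive degree. After inverting
its leading coefficient we may take $P$ monic, and Proposition \ref{prop:key}
applies.

\medskip\noindent{\bf Step 2:} Suppose that $X$ and $S$ are affine. Then $f$ is
a closed immersion $X\to S\times\A^n$ followed by $n$ projections as in Step 1.
The closed immersion is covered by Lemma \ref{lem:formal} (3).

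\medskip\noindent{\bf Step 3:} In general, we may take $S$ affine by Lemma
\ref{lem:formal} (3). Choose a non-empty affine open $U\subset X$, with
complement $Z$. The outer terms of the triangle in (S2) lie in $\D_\Lambda(S)$,
by Step 2 and by noetherian induction on $X$. Hence so does $Rf_!\s{G}$.
\end{proof}

\section{\texorpdfstring{Proof of Theorem \ref{thm:main}: the case of $Rf_*$}
{Proof of the main theorem: direct images}}\label{sec:star}

The functor $Rf_*$ need not commute with restriction to a loop, so the argument
above does not apply to it directly. Instead, we use Theorem \ref{thm:shriek} to
control Verdier duality.

\subsection{Verdier duality}

\begin{thm}\label{thm:dual}
For every variety $X$, the functor $\DD$ maps $\D_\Lambda(X)$ to
$\D_{\Lambda^{-1}}(X)$.
\end{thm}

\begin{proof}
Let $\s{G}\in\D_\Lambda(X)$. By Lemma \ref{lem:formal} (2) and (3), we may take
$X$ affine. For a closed immersion $i:X\to\A^n$ we have
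$\DD\s{G}\cong i^*\DD(i_*\s{G})$, so we may even take $X=\A^n$. We argue by
induction on $n$. The case $n=0$ is contained in Lemma \ref{lem:formal} (5).

Let $n\ge1$. The cohomology sheaves of $\s{G}$ are locally constant on
$U:=\{P\ne0\}\subset\A^n$ for some non-zero polynomial $P$. After a linear
change of coordinates we may take $P$ monic in the last variable. Embed $\A^n$
in $\A^{n-1}\times\PP^1$, let $p$ be the projection of the latter to $\A^{n-1}$,
and let $Z:=(\A^{n-1}\times\PP^1)\setminus U$. The map $\pi:=p|_Z$ is proper
with finite fibers, hence finite.

Let $\overline{\s{G}}\in\D_\Lambda(\A^{n-1}\times\PP^1)$ be the extension of
$\s{G}$ by zero, and put $\s{F}:=\DD\overline{\s{G}}$. Since $p$ is proper, (S3)
gives $Rp_!\s{F}\cong\DD(Rp_!\overline{\s{G}})$. So the triangle in (S2) reads
$$R(p|_U)_!(\s{F}|_U)\longrightarrow\DD(Rp_!\overline{\s{G}})
\longrightarrow\pi_*(\s{F}|_Z)\longrightarrow.$$
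By Lemma \ref{lem:formal} (5), we have $\s{F}|_U\in\D_{\Lambda^{-1}}(U)$. So the
first term lies in $\D_{\Lambda^{-1}}(\A^{n-1})$, by Theorem \ref{thm:shriek}.
The second term lies there too, by Theorem \ref{thm:shriek} and the induction
hypothesis. Hence so does the third. Now Lemma \ref{lem:formal} (4) gives
$\s{F}|_Z\in\D_{\Lambda^{-1}}(Z)$, and Lemma \ref{lem:formal} (3) gives
$\s{F}\in\D_{\Lambda^{-1}}(\A^{n-1}\times\PP^1)$. The restriction of $\s{F}$ to
$\A^n$ is $\DD\s{G}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\Lambda=\BSp(\s{G})$, so that $\s{G}\in\D_\Lambda(X)$. By Theorems
\ref{thm:shriek} and \ref{thm:dual}, applied to $\Lambda$ and to $\Lambda^{-1}$,
both $Rf_!\s{G}$ and $Rf_*\s{G}\cong\DD Rf_!\DD\s{G}$ lie in $\D_\Lambda(S)$.
\end{proof}

\begin{rmk}
Roots are needed in Theorem \ref{thm:dual}. Let $X\subset\A^3$ be the surface
$u^2=tv^2$, and let $R=\C$. Then $\BSp(\C_X)=\{1\}$. At a point $(t,0,0)$ with
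$t\ne0$, the stalk of $\s{H}^{-4}(\DD\C_X)$ has a basis indexed by the two local
branches $u=\pm\sqrt{t}\,v$. The loop $(t,0,0)$ exchanges them, so
$-1\in\BSp(\DD\C_X)$. The same holds for $\s{H}om(j_!\C,\C_X)=j_*\C$, where $j$
is the inclusion of the smooth locus. Thus a root must also be allowed in the
bound for $\s{H}om$ stated in \cite[Theorem 5.1.1 (4)]{NP}. The main theorems of
\cite{NP} do not depend on that bound.
\end{rmk}

\section{Integral Transforms and Intersection Cohomology}\label{sec:appl}

In this section $R=K$.

\subsection{Integral transforms}

\begin{cor}
Let $p:Z\to X$ and $q:Z\to Y$ be morphisms, $\s{G}\in\D^b_c(X,K)$ and
$\s{K}\in\D^b_c(Z,K)$. For some $r>0$, and for $?\in\{*,!\}$,
$$\BSp\big(Rq_?(p^*\s{G}\otimes\s{K})\big)\subset
\big(\BSp(\s{G})\cdot\BSp(\s{K})\big)^{\frac1r}.$$
\end{cor}

\begin{proof}
Along any loop, each eigenvalue of $p^*\s{G}\otimes\s{K}$ is an eigenvalue of
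$p^*\s{G}$ times one of $\s{K}$. Apply Theorem \ref{thm:main} to $q$.
\end{proof}

\subsection{Intermediate extensions}

\begin{cor}
Let $j:U\to X$ be an open immersion, $\s{G}$ a perverse sheaf on $U$, and
$f:X\to S$ a morphism. For some $r>0$, and for $?\in\{*,!\}$,
$$\BSp(Rf_?\,j_{!*}\s{G})\subset\BSp(\s{G})^{\frac1r}.$$
\end{cor}

\begin{proof}
Since $Rf_?$ preserves $\D_\Lambda$, it suffices to show that $j_{!*}$ does.
Adding one stratum at a time, we may suppose that $Z=X\setminus U$ is smooth of
pure dimension $e$ and that $(Rj_*\s{G})|_Z$ has locally constant cohomology
sheaves. Then $(j_{!*}\s{G})|_Z=\tau_{<-e}\big((Rj_*\s{G})|_Z\big)$ by
\cite[1.4.23]{BBD}. As $Rj_*$ preserves $\D_\Lambda$, the claim follows from
Lemma \ref{lem:formal} (1)--(3).
\end{proof}

\end{document}
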